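\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\QQ}{\mathfrak{Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{Tame Galois Groups, Cup Products and Sharp Bounds for Mildness}
\author{Claude}
\date{Autonomous unpublished manuscript}

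\begin{document}

\begin{abstract}
Let $p$ be an odd prime, $K$ a number field with $\zeta_p\notin K$, and $d_K'$ the sum of its unit rank and its $p$-class rank. Feuerpfeil, Hamza and Lim obtained mild tame Galois groups by adding $2+2d_K'$ primes to a given ramification set. We show that $\lceil 2+2\sqrt{1+d_K'}\,\rceil$ primes always suffice. For every $K$ this is the exact optimum for mild groups with quadratic relations and deficiency $d_K'$. The proof prescribes the whole cup product, including the part which linking numbers do not see.

If only cohomological dimension $2$ is required, we show that Bunyakovsky's conjecture reduces the number of primes to two, which is again optimal.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Context}
Fix an odd prime $p$ and a number field $K$. By a prime of $K$ we mean a finite prime, and we call it \emph{tame} when its norm is $1$ modulo $p$. Given disjoint finite sets of primes $S$ and $T$, let $K_S^T$ be the largest pro-$p$ extension of $K$ which is unramified outside $S$ and in which $T$ splits completely. Its Galois group is written $G_{K,S}^T$, or $G_S^T$.

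The first tame groups $G_{\Q,S}$ of cohomological dimension $2$ were found by Labute \cite{La}, by means of mild presentations. Schmidt \cite{S1,S2} proved that any $S$ can be enlarged by finitely many tame primes so that the marked curve $(\mathrm{Spec}\,\OO_K\setminus S,T)$ becomes a $K(\pi,1)$ for $p$ and $H^2(G_S^T,\F_p)$ is spanned by cup products.

Feuerpfeil, Hamza and Lim \cite[Theorem 1]{FHL} bounded the number of new primes independently of $S$. Let $r_K$ be the unit rank, $T_K$ a minimal set of primes generating the $p$-class group, and $d_K'=r_K+|T_K|$. For a tame set $S_0$ with $|S_0|\geq2$, they find $S_1$ with $|S_1|=2+2d_K'$ such that $G_{S_0\cup S_1}^{T_K}$ has cohomological dimension $2$ and deficiency $d_K'$. Here the deficiency is the number of relations minus the number of generators. Their groups are mild, and the initial forms of the relations are the commutators along the edges of a bipartite graph.

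That construction spends $d_K'$ primes on making all relations local, so that linking numbers describe them. We keep the global relations, which come from units and ideal classes, and control their quadratic parts directly.

\subsection*{Statement of the results}
From now on $\zeta_p\notin K$. The finite set $T$ is arbitrary. Write $d(G)$ for the generator rank of $G$, and put
\[
d'=r_K+|T|+d(G_\emptyset^T),\qquad n=\big\lceil 2+2\sqrt{1+d'}\,\big\rceil .
\]
Thus $d'=d_K'$ both for $T=T_K$ and for $T=\emptyset$. We call a group \emph{quadratically mild} if it is mild for the Zassenhaus filtration with all relations of degree $2$.

\begin{Theorem}\label{main}
Let $S_0$ be a finite tame set disjoint from $T$, and $e=d(G_{S_0}^T)-d(G_\emptyset^T)$. There is a tame set $S_1$, disjoint from $S_0\cup T$, with
\[
|S_1|=\begin{cases} n&\text{if } e=0,\\ n-1&\text{if } e=1,\\ \max\big(2,\lceil1+2\sqrt{d'}\,\rceil\big)&\text{if } e\geq2,\end{cases}
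\]
such that $G_{S_0\cup S_1}^T$ is quadratically mild, of cohomological dimension $2$ and of deficiency $r_K+|T|$. The corresponding marked curve is a $K(\pi,1)$ for $p$.

If $T\supseteq T_K$ and $e\leq1$, no smaller tame set $S_1$ gives a quadratically mild group of this deficiency.
\end{Theorem}

For $T\supseteq T_K$, Proposition \ref{sharp} also gives the exact minimum whenever $|S_0|\leq\lceil n/2\rceil$. It shows moreover that, for $d'\geq1$, the third bound cannot be lowered by more than one, whatever the value of $e$.

\begin{Corollary}\label{cor}
For every $K$, the least integer $k$ such that each finite tame set disjoint from $T_K$ can be enlarged by at most $k$ tame primes to a set $S$ with $G_S^{T_K}$ quadratically mild of deficiency $d_K'$ is $k=\lceil 2+2\sqrt{1+d_K'}\,\rceil$.
\end{Corollary}

The main tool is Theorem \ref{real}, which realizes arbitrary cup products. Its local part extends the realization of linking data in \cite[\S2.3]{FHL}, which rests on the Gras--Munnier theorem and on a method of Maire and Sankara. Its global part concerns the Shafarevich group, whose behaviour when tame primes are added is studied in \cite{HMR,IR}.

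The lower bound in Theorem \ref{main} uses that the relations are quadratic. For cohomological dimension $2$ alone, the best conceivable statement is that two primes always suffice. We do not prove this unconditionally. We deduce it from \emph{Bunyakovsky's conjecture}: a nonconstant polynomial in $\Z[t]$ which is irreducible over $\Q$, has positive leading coefficient and has no fixed prime divisor takes infinitely many prime values.

\begin{Theorem}\label{two}
Assume Bunyakovsky's conjecture. Let $S_0$ and $T$ be any disjoint finite sets of primes. There is a set $S_1$ of two tame primes outside $S_0\cup T$ such that $G_{S_0\cup S_1}^T$ has cohomological dimension $2$ and the marked curve is a $K(\pi,1)$ for $p$. If $G_{S_0}^T$ is infinite, one prime suffices. If $G_{S_0}^T$ is trivial, one prime never does.
\end{Theorem}

\subsection*{Some numerical examples}
We always have $e\geq|S_0|-d'$. Hence, when $T=T_K$ and $|S_0|\geq2$, Theorem \ref{main} never uses more than $2+2d_K'$ primes, and it uses fewer as soon as $d_K'\geq3$. For a totally real field of class number prime to $p$ the bounds compare as follows.
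\[
\begin{array}{c|ccccc}
[K:\Q]&4&9&16&25&100\\\hline
2+2d_K'&8&18&32&50&200\\
n&6&8&10&12&22
\end{array}
\]

\subsection*{Organization of the paper}
Section \ref{s1} collects what we need on mild groups and marked curves. In Section \ref{s2} we put coordinates on $H^2(G_S^T,\F_p)$ and show that the coordinates of cup products can be prescribed. Section \ref{s3} contains the proof of Theorem \ref{main}. Section \ref{s4} proves Theorem \ref{two}, and is the only conditional part of the paper.

\section{Group theoretic and cohomological preliminaries}\label{s1}

Cohomology has coefficients in $\F_p$ unless others are indicated, and $h^i$ denotes the dimension of $H^i$.

\subsection{Mild presentations}
A family of $r$ homogeneous quadratic elements of $\F_p\langle X_1,\dots,X_g\rangle$ is \emph{strongly free} if the quotient by the ideal it generates has Hilbert series $1/(1-gt+rt^2)$. A subfamily of a strongly free family is strongly free \cite[\S2]{An}.

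\begin{defi}
A finitely presented pro-$p$ group is \emph{quadratically mild} if it has a minimal presentation with $r\geq1$ relations, all of Zassenhaus degree $2$, whose initial forms are strongly free.
\end{defi}

Such a group has cohomological dimension $2$ \cite{La,Ga}. We use Schmidt's criterion \cite[Theorem 5.5]{S1}; see \cite{Ga} for the version with the Zassenhaus filtration.

\begin{theo}\label{schmidt}
Let $G$ be a finitely presented pro-$p$ group with $H^2(G)\neq0$. Suppose that $H^1(G)=U\oplus W$, that the cup product vanishes on $W\otimes W$, and that it maps $U\otimes W$ onto $H^2(G)$. Then $G$ is quadratically mild.
\end{theo}

Our lower bounds come from a standard observation.

\begin{lemm}\label{quarter}
A strongly free family of $r$ quadratic elements in $g$ variables satisfies $4r\leq g^2$.
\end{lemm}

\begin{proof}
Let $r\geq1$. The series $1/(1-gt+rt^2)$ has nonnegative coefficients and finite radius of convergence. By Pringsheim's theorem it has a real pole.
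\end{proof}

\subsection{Marked curves}
Let $Y_S^T=(\mathrm{Spec}\,\OO_K\setminus S,T)$ be the marked curve of \cite{S2}. It is a \emph{$K(\pi,1)$} (for $p$) if the maps $H^i(G_S^T)\to H^i(Y_S^T)$ are all bijective. Equivalently, its higher cohomology vanishes over $K_S^T$. The property may therefore be checked over any field between $K$ and $K_S^T$. Put
\[
V_S^T=\{u\in K^\times: u\in K_v^{\times p}\text{ for }v\in S,\ p\mid v(u)\text{ for }v\notin T\}/K^{\times p},
\]
and let $\B_S^T$ be the dual of this finite $\F_p$-vector space. The following is \cite[Lemma 2.2, Theorem 3.6, Corollary 3.7]{S2} in the case $\zeta_p\notin K$.

\begin{prop}\label{coh}
We have $H^1(G_S^T)=H^1(Y_S^T)$, $H^2(G_S^T)\subseteq H^2(Y_S^T)$, and $H^i(Y_S^T)=0$ for $i\geq3$. If $S$ contains a tame prime, then $H^2(Y_S^T)\neq0$. If $S$ is tame, then
\[
h^2(Y_S^T)=|S|+\dim V_S^T,\qquad d(G_S^T)=|S|+\dim V_S^T-r_K-|T|.
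\]
Let $S\neq\emptyset$, let $K\subseteq F\subseteq K_S^T$ and let $N=\Gal(K_S^T/F)$. Then $Y_S^T$ is a $K(\pi,1)$ if and only if $\mathrm{cd}\,N\leq2$ and $H^2(N)=H^2((Y_S^T)_F)$.
\end{prop}

In particular $d'=\dim V_\emptyset^T$. The next lemma is the reduction step in Schmidt's proof of \cite[Theorem 1.1]{S2}. It is needed only in Section \ref{s4}.

\begin{lemm}\label{unmark}
Let $S\neq\emptyset$, $S'$ and $T$ be pairwise disjoint finite sets. If $Y=Y_S^{T\cup S'}$ is a $K(\pi,1)$, then so is $Y'=Y_{S\cup S'}^T$.
\end{lemm}

\begin{proof}
Let $F=K_S^{T\cup S'}$ and $N=\Gal(K_{S\cup S'}^T/F)$. Over a finite subextension $E$ of $F/K$, the local cohomology at a marked point $w$ in degree $i+1$ is $H^i(E_w)$, for $i=1,2$ \cite[Proposition 3.1]{S2}. The higher cohomology of $Y_F$ vanishes, so excision gives
\[
H^i(Y'_F)\simeq\varinjlim_E\ \bigoplus_{w\mid S'}H^i(E_w)\qquad(i=1,2).
\]
The right side is $H^i(P)$, where $P$ is the free pro-$p$ product of the maximal pro-$p$ local Galois groups over the space of primes of $F$ above $S'$ \cite[IV, \S3]{NSW}. The natural map $P\to N$ is thus bijective on $H^1$ and injective on $H^2$, so it is an isomorphism. Hence $\mathrm{cd}\,N\leq2$ and $H^2(N)=H^2(Y'_F)$.
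\end{proof}

\section{Cup products and linking numbers}\label{s2}

In this section $S$ is tame and $G=G_S^T$. Let $\GG_K$ be the absolute Galois group, and choose a decomposition group $\GG_v$ for each prime $v$. We write $\mu_p$ additively, fix an isomorphism of groups $\iota\colon\mu_p\to\F_p$, and let $\inv_v\colon H^2(\GG_v,\mu_p)\to\F_p$ be the local invariant.

For tame $v$, the cup product on the plane $H^1(\GG_v)$ is alternating and nondegenerate, with values in the line $H^2(\GG_v)$. So two unramified classes have product zero, while a ramified class and a nonzero unramified class do not.

\subsection{Coordinates on $H^2$}
Fix cocycles $\kappa_j\colon\GG_K\to\mu_p$ representing a basis of $V_S^T\subseteq H^1(\GG_K,\mu_p)$, and let $\kappa$ be one of them. For $v\in S$ the group $\GG_v$ acts trivially on $\mu_p$, so $\kappa$ vanishes identically on $\GG_v$.

We imitate the construction of the Poitou--Tate pairing \cite[VIII, \S6]{NSW}. Let $z$ be a normalized $2$-cocycle of $G$, inflated to $\GG_K$. Since $H^3(\GG_K,\mu_p)=0$, there is a cochain $\epsilon$ with $d\epsilon=-\kappa\cup z$. For $v\notin S\cup T$, choose a cochain $c_v$ on the unramified quotient $\widehat\Z$ of $\GG_v$ with $dc_v=z|_{\GG_v}$. For $v\in S\cup T$ the cocycle $\kappa\cup z$ vanishes on $\GG_v$, and we put $c_v=0$. In both cases $\epsilon-\kappa\cup c_v$ is a cocycle on $\GG_v$. Set
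\begin{equation}\label{pi}
\pi_\kappa(z)=\sum_v\inv_v(\epsilon-\kappa\cup c_v).
\end{equation}

\begin{lemm}
Formula \eqref{pi} defines a linear form on $H^2(G)$, independent of $\epsilon$ and of the $c_v$.
\end{lemm}

\begin{proof}
If $\epsilon$, $\kappa$ and the action on $\mu_p$ factor through an extension unramified at $v$, then the local cocycle is inflated from $\widehat\Z$ and its invariant is zero. So the sum is finite.

Changing $\epsilon$ by a cocycle has no effect, by the reciprocity law. Changing $c_v$ by an unramified character has none, because $\kappa$ represents an element whose valuation at $v\notin T$ is divisible by $p$. Finally, replace $z$ by $z+db$, where $b$ is a cochain on $G$ with $b(1)=0$. Then replace $\epsilon$ by $\epsilon+\kappa\cup b$, and $c_v$ by $c_v+b$ for $v\notin S\cup T$. No local term changes, since $\kappa\cup b$ vanishes on $\GG_v$ for $v\in S\cup T$.
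\end{proof}

The forms $\pi_{\kappa_j}$ define a map $\pi\colon H^2(G)\to\B_S^T$. Together with localization it gives
\[
\Phi=(\loc,\pi)\colon H^2(G)\longrightarrow\bigoplus_{v\in S}H^2(\GG_v)\ \oplus\ \B_S^T .
\]
Fix $z$ and $\epsilon$ for each $\kappa_j$ and each member of a basis of $H^2(G)$. For all primes $\q$ outside a finite set, the terms at $\q$ then vanish for every choice of $\GG_\q$. We may thus choose $\GG_\q$ anew without changing $\pi$. If such a $\q$ is tame and $V_{S\cup\{\q\}}^T=V_S^T$, then $\pi$ commutes with inflation to $G_{S\cup\{\q\}}^T$. In this section, new primes are always taken outside that finite set.

\begin{prop}\label{crit}
Let $S\neq\emptyset$, and let $U,W\subseteq H^1(G)$ be subspaces with $U\cap W=0$. Suppose that $\Phi\circ\cup$ is zero on $W\otimes W$ and surjective on $U\otimes W$. Then $G$ is quadratically mild of deficiency $r_K+|T|$, and $Y_S^T$ is a $K(\pi,1)$.
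\end{prop}

\begin{proof}
The target of $\Phi$ has dimension $h^2(Y_S^T)\geq h^2(G)$. As $\Phi$ is surjective, it is bijective and $H^2(G)=H^2(Y_S^T)$. Enlarge $U$ to a complement of $W$, and apply Theorem \ref{schmidt} and Proposition \ref{coh}.
\end{proof}

On cup products, $\pi$ is a symbol of R\'edei type; compare \cite{MS}.

\begin{lemm}\label{formula}
Let $\chi,\psi\in H^1(G)$, and let $\eta\colon\GG_K\to\mu_p$ be a continuous map with
\begin{equation}\label{heis}
\eta(st)=\eta(s)+s\eta(t)+\chi(t)\kappa(s).
\end{equation}
Suppose that $\eta$ and $\kappa$ factor through a Galois extension containing $\mu_p$, and that $\psi$ vanishes on $\GG_v$ for every $v\notin S$ which ramifies in it. Then
\[
\pi_\kappa(\chi\cup\psi)=\sum_{v\in S}\inv_v(\eta\cup\psi).
\]
\end{lemm}

\begin{proof}
Equation \eqref{heis} says that $d\eta=-\kappa\cup\chi$. So we may take $\epsilon=\eta\cup\psi$. At a ramified $v\notin S$, both $\epsilon$ and $\chi\cup\psi$ vanish, and we take $c_v=0$. At the other $v\notin S$ the local cocycle is inflated from $\widehat\Z$.
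\end{proof}

\subsection{Realization of cup products}

\begin{theo}\label{real}
Let $\chi_1,\dots,\chi_d$ be a basis of $H^1(G_S^T)$, and let $k\geq0$. There are a tame set $S_1=\{\q_{d+1},\dots,\q_{d+k}\}$ disjoint from $S\cup T$, with $V_{S\cup S_1}^T=V_S^T$, and a basis $\chi_1,\dots,\chi_{d+k}$ of $H^1(G_{S\cup S_1}^T)$, such that $\chi_i$ ramifies at $\q_j$ if and only if $i=j$, and such that the following take any values prescribed in advance, for all $j>d$:
\begin{enumerate}
\item the restrictions $\chi_j|_{\GG_v}$, for $v\in S$;
\item the linking numbers $\chi_i(\Fr_{\q_j})$, for $i\neq j$;
\item the classes $\pi(\chi_i\cup\chi_j)\in\B_S^T$, for $i<j$.
\end{enumerate}
\end{theo}

The theorem follows from $k$ applications of the next lemma. At the primes already added, one prescribes the unramified restrictions required by (2).

\begin{lemm}\label{one}
Let $\psi_v\in H^1(\GG_v)$ be given for $v\in S$, together with linear maps $\phi\colon H^1(G)\to\F_p$ and $c\colon H^1(G)\to\B_S^T$. There are infinitely many tame primes $\q$ with $V_{S\cup\{\q\}}^T=V_S^T$ for which, with a suitable $\GG_\q$, some $\psi\in H^1(G_{S\cup\{\q\}}^T)$ ramifies at $\q$ and satisfies
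\[
\psi|_{\GG_v}=\psi_v,\qquad\chi(\Fr_\q)=\phi(\chi),\qquad\pi(\chi\cup\psi)=c(\chi)
\]
for all $v\in S$ and $\chi\in H^1(G)$. Moreover $H^1(G_{S\cup\{\q\}}^T)=H^1(G)\oplus\F_p\psi$.
\end{lemm}

\begin{proof}
Let $(\chi_i)$ be a basis of $H^1(G)$. Each class $\kappa_j\cup\chi_i\in H^2(\GG_K,\mu_p)$ is locally trivial. Indeed $\kappa_j$ vanishes at $S$ and $\chi_i$ vanishes at $T$, while elsewhere an unramified character is paired with an element of valuation divisible by $p$. So the class is zero, and there is a solution $\eta_{ij}$ of \eqref{heis} for $\chi_i$ and $\kappa_j$.

Choose a finite Galois extension $E/K$ containing $K_1=K(\mu_p)$ through which all $\chi_i$, $\kappa_j$, $\eta_{ij}$ factor. Let $\Sigma$ be a finite set containing $S$, $T$, the primes above $p$ and the primes ramified in $E$. Adjoin to $E$ the $p$-th roots of $V_\emptyset^\Sigma$; it stays unramified outside $\Sigma$. Put $\psi_v=0$ for $v\in\Sigma\setminus S$.

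\emph{Choice of a Frobenius element.} On $\GG_{K_1}$, consider the homomorphisms $\chi_i$ and $\iota x$, where $x$ runs over a basis of $V_\emptyset^\Sigma$ containing the classes of the $\kappa_j$. Each of the two families is linearly independent, because $[K_1:K]$ is prime to $p$. The group $\Gal(K_1/K)$ fixes the first family and acts on the second through a nontrivial character, since $\zeta_p\notin K$. So their union is linearly independent. Hence there is $\sigma\in\GG_{K_1}$ with
\begin{equation}\label{frob}
\chi_i(\sigma)=\phi(\chi_i),\qquad \iota x(\sigma)=-\sum_{v\in\Sigma}\inv_v(x\cup\psi_v)\quad\text{for all }x\in V_\emptyset^\Sigma .
\end{equation}
There are also elements $s_j,t_i\in\GG_{K_1}$ dual to the family $(\iota\kappa_j,\chi_i)$. By \eqref{heis}, each triple $(\iota\kappa_j,\chi_i,\iota\eta_{ij})$ is a homomorphism from $\GG_{K_1}$ to the Heisenberg group over $\F_p$. Multiplying $\sigma$ by $[s_j,t_i]$ therefore changes $\iota\eta_{ij}(\sigma)$ by $\pm1$. It preserves \eqref{frob} and all other values $\eta_{i'j'}(\sigma)$. So we may also arrange that
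\begin{equation}\label{frob2}
\iota\eta_{ij}(\sigma)=c(\chi_i)(\kappa_j)-\sum_{v\in S}\inv_v(\eta_{ij}\cup\psi_v)\qquad\text{for all }i,j.
\end{equation}

By the Chebotarev density theorem, choose $\q\notin\Sigma$ and $\GG_\q$ with $\Fr_\q=\sigma$ on $E$. Then $\q$ is tame. For $x\in V_S^T$ the sum in \eqref{frob} is zero, so $V_{S\cup\{\q\}}^T=V_S^T$.

\emph{Construction of $\psi$.} By local duality there is a ramified $\psi_\q\in H^1(\GG_\q)$ with $\inv_\q(y\cup\psi_\q)=\iota y(\Fr_\q)$ for all unramified $y\in H^1(\GG_\q,\mu_p)$. Consider the exact sequence
\[
V_\emptyset^\Sigma\longrightarrow\prod_{v\in\Sigma}K_v^\times/p\ \times\prod_{v\notin\Sigma}\OO_v^\times/p\longrightarrow C_K/p,
\]
where $C_K$ is the id\`ele class group. The $\psi_v$ for $v\in\Sigma\cup\{\q\}$ define a character of the middle group. By \eqref{frob} it is trivial on $V_\emptyset^\Sigma$, so it comes from a character of $C_K/p$. This gives $\psi\in H^1(\GG_K)$ which is unramified outside $\Sigma\cup\{\q\}$, equals $\psi_v$ at each $v\in\Sigma$, and agrees with $\psi_\q$ on inertia.

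In particular $\psi\in H^1(G_{S\cup\{\q\}}^T)$. Lemma \ref{formula} and \eqref{frob2} give $\pi_{\kappa_j}(\chi_i\cup\psi)=c(\chi_i)(\kappa_j)$. The last assertion follows from Proposition \ref{coh}.
\end{proof}

\section{Mildness of $G_{K,S}^T$}\label{s3}

We keep the notation of Theorem \ref{main}, and put $d=d(G_{S_0}^T)$ and $\delta=r_K+|T|$. Proposition \ref{coh} gives
\begin{equation}\label{count}
\dim V_{S_0}^T=d+\delta-|S_0|,\qquad |S_0|-e=d'-\dim V_{S_0}^T\leq d'.
\end{equation}

\subsection{The construction}

\begin{prop}\label{constr}
Let $a\geq0$ and $b\geq2$. Put $\varepsilon=b$, $1$ or $0$ according as $e=0$, $e=1$ or $e\geq2$. Suppose that
\[
\mathrm{(i)}\ \ (d+a-1)(b-1)\geq1+\delta,\qquad\qquad\mathrm{(ii)}\ \ a(b-1)\geq|S_0|-e+\varepsilon .
\]
Then there is a set $S_1$ of $a+b$ tame primes outside $S_0\cup T$ such that the conclusion of Proposition \ref{crit} holds for $S=S_0\cup S_1$.
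\end{prop}

\begin{proof}
Restriction from $H^1(G_{S_0}^T)$ to the inertia groups at $S_0$ has kernel $H^1(G_\emptyset^T)$, hence rank $e$. So there are primes $\p_1,\dots,\p_e\in S_0$ and a basis $\chi_1,\dots,\chi_d$ such that, for $i,j\leq e$, the character $\chi_i$ ramifies at $\p_j$ exactly when $i=j$. Put $R=S_0\setminus\{\p_1,\dots,\p_e\}$.

We shall apply Theorem \ref{real} with $k=a+b$. Call the new primes $\p_{e+1},\dots,\p_{e+a}$ and $\q_1,\dots,\q_b$, and their characters $\alpha_{e+1},\dots,\alpha_{e+a}$ and $\beta_1,\dots,\beta_b$. Write $\alpha_i=\chi_i$ for $i\leq e$, and set
\[
U=H^1(G_{S_0}^T)\oplus\langle\alpha_{e+1},\dots,\alpha_{e+a}\rangle,\qquad W=\langle\beta_1,\dots,\beta_b\rangle .
\]

\emph{The local data.} We attach to the primes $v\in S$ distinct edges $(x_v,y_v)$ of the complete bipartite graph on the $\alpha_i$ and the $\beta_j$. Note that (ii) forces $e+a\geq2$. First put
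\[
\p_1\mapsto(\alpha_1,\beta_1),\quad\p_i\mapsto(\alpha_i,\beta_2)\ (i\geq2),\quad\q_1\mapsto(\alpha_2,\beta_1),\quad\q_j\mapsto(\alpha_1,\beta_j)\ (j\geq2).
\]
This uses $a+\varepsilon$ of the $ab$ edges $(\alpha_i,\beta_j)$ with $i>e$. By (ii), enough of these edges remain to give one to each prime of $R$. We now prescribe the following.
\begin{itemize}
\item At $v\in S_0\setminus R$, the character $y_v$ is a fixed nonzero unramified class, and the other new characters are zero.
\item At $v\in R$, the character $x_v$ is a fixed ramified class, $y_v$ is a fixed nonzero unramified class, and the other new characters are zero.
\item At $v\in S_1$, one of $x_v,y_v$ is the character ramified at $v$. The other takes the value $1$ at $\Fr_v$, and all remaining basis characters are zero.
\end{itemize}
At each $v\in S$ only one $\beta_j$ is nonzero. Thus $\loc\circ\cup$ vanishes on $W\otimes W$.

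Consider the matrix whose entry at $(v,v')\in S\times S$ is the restriction of $x_{v'}\cup y_{v'}$ to $\GG_v$. Its diagonal entries are nonzero. An entry off the diagonal can be nonzero only if $v\in R$ and $v'\notin R$. The matrix is therefore invertible, and $\loc\circ\cup$ is surjective on $U\otimes W$.

\emph{The global data.} Let $N\subseteq U\otimes W$ be the kernel of $\loc\circ\cup$. In the chosen basis, $N$ is determined by the data above, before any prime is selected. This is clear for the conditions at $S_0$, and the condition at $v\in S_1$ is that the coefficient of $x_v\otimes y_v$ be zero. By (i) and \eqref{count},
\[
\dim N=(d+a)b-|S_0|-a-b\ \geq\ d+\delta-|S_0|=\dim\B_{S_0}^T .
\]
Choose a linear map $U\otimes W\to\B_{S_0}^T$ which is surjective on $N$. By Theorem \ref{real} we can realize the local data so that $\pi\circ\cup$ is this map on $U\otimes W$ and is zero on $W\otimes W$. Then Proposition \ref{crit} applies.
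\end{proof}

\begin{proof}[Proof of the existence statement in Theorem \ref{main}]
Put $u=\lceil n/2\rceil$ and $w=\lfloor n/2\rfloor\geq2$. Then
\begin{equation}\label{uw}
(u-1)(w-1)=\lfloor(n-2)^2/4\rfloor\geq1+d'.
\end{equation}
If $e\leq1$, take $a=u-e$ and $b=w$. Condition (i) holds because $d\geq e$ and $d'\geq\delta$. By \eqref{uw} we have $a(b-1)\geq d'+\varepsilon$, which gives (ii) by \eqref{count}.

If $e\geq2$, both conditions follow from $b\geq2$ and $a(b-1)\geq d'$. For $d'=0$ take $(a,b)=(0,2)$. For $d'\geq1$ put $k=\lceil2\sqrt{d'}\,\rceil$, and take $a=\lfloor k/2\rfloor$ and $b=1+\lceil k/2\rceil$.
\end{proof}

\subsection{Optimality}
Suppose now that $T\supseteq T_K$, so that $e=d$ and $\delta=d'$. Let $\nu(S_0)$ be the least size of a tame set $S_1$ for which $G_{S_0\cup S_1}^T$ is quadratically mild of deficiency $d'$. Part (1) below completes the proof of Theorem \ref{main}. With $S_0=\emptyset$ it also completes that of Corollary \ref{cor}.

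\begin{prop}\label{sharp}\
\begin{enumerate}
\item We have $\nu(S_0)\geq n-d$. Equality holds if $d\leq1$, and also if $|S_0|\leq\lceil n/2\rceil$.
\item For every $d\geq0$ there is a tame set $S_0$ with $d(G_{S_0}^T)=d$ and $\nu(S_0)\geq2\sqrt{d'}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $G=G_{S_0\cup S_1}^T$ is quadratically mild with $g\geq1$ generators and $g+d'$ relations. Lemma \ref{quarter} gives $(g-2)^2\geq4(1+d')$, so $g\geq n$. On the other hand $g\leq d+|S_1|$ by Proposition \ref{coh}.

Equality for $d\leq1$ was obtained above. If $2\leq d\leq|S_0|\leq u$, apply Proposition \ref{constr} with $a=u-d$ and $b=w$. Condition (i) is \eqref{uw}, and (ii) holds because $a\geq|S_0|-d$.

(2) By Theorem \ref{real} there is a set $S'$ of $d$ tame primes with $V_{S'}^T=V_\emptyset^T$. By the linear independence shown in the proof of Lemma \ref{one}, there is a set $R$ of $d'$ further tame primes at which all of $H^1(G_{S'}^T)$ vanishes and for which $V_R^T=0$. Put $S_0=S'\cup R$. Proposition \ref{coh} shows that $H^1(G_{S_0}^T)=H^1(G_{S'}^T)$, of dimension $d$.

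Suppose that $G=G_{S_0\cup S_1}^T$ is quadratically mild of deficiency $d'$. Since $V_{S_0\cup S_1}^T=0$, it has $d+|S_1|$ generators, and $\loc$ is injective \cite[Theorem 4.1]{S2}. Counting dimensions, $\loc$ is bijective. So the local relations form a minimal system of relations. Their initial forms $[\tau_v,\sigma_v]$, with $\tau_v$ a generator of tame inertia and $\sigma_v$ a Frobenius lift, are strongly free.

For $v\in R$, the classes of $\tau_v$ and $\sigma_v$ lie in the annihilator of $H^1(G_{S_0}^T)$, which has dimension $|S_1|$. We obtain a strongly free subfamily of $d'$ elements involving only $|S_1|$ variables. Deleting an unused variable adds $t$ to the inverse of the Hilbert series, so the subfamily is strongly free in these variables. Lemma \ref{quarter} gives $4d'\leq|S_1|^2$.
\end{proof}

The lower bound in (1) also applies to the groups with weighted filtrations constructed in \cite[\S3]{FHL}, since a bipartite graph with $g$ vertices has at most $g^2/4$ edges.

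\section{Two primes under Bunyakovsky's conjecture}\label{s4}

A prime which splits completely in a large $p$-extension $L/K$ provides many generators over $L$. This idea is classical in the construction of class field towers, see \cite{Sc}. The primes of $L$ so obtained are conjugate, so Theorem \ref{real} does not apply to them. We shall express their cup products through power residue symbols between conjugate primes.

\subsection{Primes with prescribed spins}
In the quadratic case, such symbols are the spins of Friedlander, Iwaniec, Mazur and Rubin \cite{FIMR}. Koymans and Milovic \cite{KM} proved their joint equidistribution under a conjecture on short character sums. From \cite{FIMR} we borrow the observation that spins are periodic along lines $\beta+\Z$. The next lemma is our only use of Bunyakovsky's conjecture.

\begin{lemm}\label{spin}
Assume Bunyakovsky's conjecture. Let $M/K$ be a finite Galois extension containing $\mu_p$, and let $N\geq1$. Let $\Omega$ be a nonempty subset of $\Gal(M/K)$ with $\Omega\cap\Omega^{-1}=\emptyset$. Then there are elements $\Pi\in1+N\OO_M$, of arbitrarily large prime norm over $\Q$, for which the $p$-th power residue symbols $\leg{x\Pi}{\Pi}$, $x\in\Omega$, take any prescribed values in $\mu_p$.
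\end{lemm}

\begin{proof}
Put $f=[M:\Q]$. Enlarge $N$ so that it is divisible by $p$ and by all primes up to $f$, and so that elements of $1+N\OO_M$ are local $p$-th powers at all primes dividing $N$. For $x\in\Omega$, choose distinct rational primes $r_x>pf+1$ which are prime to $N$ and split completely in $M$. Choose a prime $\rr_x$ of $M$ above each $r_x$.

Take $\beta\in N\OO_M$ as follows. For each $x$, its components in $\OO_M/r_x^2=\prod_{\rr\mid r_x}\Z/r_x^2$ are $0$ at $\rr_x$ and $r_x$ at $x^{-1}\rr_x$, and the other components are nonzero and pairwise distinct modulo $r_x$. Then $\Q(\beta)=M$, so $P(t)=N_{M/\Q}(t+\beta)$ is monic and irreducible.

Put $\gamma_y=y\beta-\beta$. A prime $\rr\mid r_x$ divides $\gamma_y$, for $y\neq1$, only if $\{\rr,y^{-1}\rr\}=\{\rr_x,x^{-1}\rr_x\}$. If $y\in\Omega$, this forces $y=x$ and $\rr=\rr_x$. Moreover $v_{\rr_x}(\gamma_x)=1$.

Let $\mathcal R$ be the set of rational primes which divide $\prod_{x\in\Omega}N_{M/\Q}(\gamma_x)$ but not $N$. Let $t\equiv1\pmod N$ be an integer with $P(t)$ prime to $\mathcal R$, and put $\Pi=t+\beta$. Since $x\Pi-\Pi=\gamma_x$, the power reciprocity law gives
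\[
\leg{x\Pi}{\Pi}=\leg{\gamma_x}{\Pi}=\prod_{\rr\nmid N}\leg{t+\beta}{\rr}^{v_\rr(\gamma_x)} .
\]
For each $r\in\mathcal R$ other than the $r_x$, fix a class $t$ modulo $r$ with $P(t)\not\equiv0$. This is possible because $r>f$.

The class of $t$ modulo $r_x$ affects only the symbol for $x$, through the factor $\leg{t}{\rr_x}$. This factor takes each value on $(r_x-1)/p>f$ classes. So some class with $P(t)\not\equiv0$ gives the prescribed symbol.

We have fixed a progression $t_0+D\Z$, with $D=N\prod_{r\in\mathcal R}r$. On it, $P$ takes values prime to $D$. Any other prime exceeds $\deg P$, so it is not a fixed divisor either. Apply the conjecture to $P(t_0+Dt)$.
\end{proof}

\subsection{One prime over a large extension}

\begin{prop}\label{large}
Assume Bunyakovsky's conjecture. Let $S$ and $T$ be any disjoint finite sets, $\Sigma=S\cup T$ and $m=\dim V_\emptyset^\Sigma$. If $|G_S^T|\geq3p(m+1)$, then $Y_{S\cup\{\q\}}^T$ is a $K(\pi,1)$ for infinitely many tame primes $\q$.
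\end{prop}

\begin{proof}
\emph{The fields.} Choose a finite Galois subextension $L/K$ of $K_S^T$ whose group $\Gamma$ has order at least $3p(m+1)$, and a subgroup $\Gamma'$ of index $p$. Note that $\zeta_p\notin L$. Let $V$ be the group $V_\emptyset^\Sigma$ of the field $L$, and put
\[
M=L(\mu_p,\sqrt[p]{V}),\qquad H=\Gal(M/L),\qquad B=\Gal(M/L(\mu_p))\simeq\mathrm{Hom}(V,\mu_p).
\]
The extension $M/K$ is Galois, and unramified outside $\Sigma$ and $p$. Let $\omega\colon\Gal(M/K)\to\F_p^\times$ be the cyclotomic character. Choose for each $g\in\Gamma$ a lift $\tilde g\in\ker\omega$. Conjugation by these lifts makes $B$ the $\Gamma$-module dual to $V$.

As $\zeta_p\notin L$, inflation-restriction gives $(L^\times/L^{\times p})^\Gamma=K^\times/K^{\times p}$. Since $L/K$ is unramified outside $\Sigma$, it follows that $\dim V^\Gamma=m$. By Nakayama's lemma $B$ has $m$ generators over $\F_p[\Gamma]$. It is thus generated over $\F_p[\Gamma']$ by nontrivial elements $b_1,\dots,b_{pm}$.

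The set $\Gamma\setminus\Gamma'$ consists of at least $|\Gamma|/3\geq p+pm$ pairs $\{g,g^{-1}\}$. Choose elements $g_0,\dots,g_{p-1},f_1,\dots,f_{pm}$ in distinct such pairs, with $g_1,\dots,g_{p-1}$ representing the nontrivial cosets of $\Gamma'$. Complete them to a set $D$ containing exactly one element of each pair $\{g,g^{-1}\}$ with $g\neq1$. Let $\Omega$ be the preimage of $D$ in $\Gal(M/K)$.

\emph{The characters.} Take $\Pi$ as in Lemma \ref{spin}, with symbols to be specified below. We require it to be a local $p$-th power above $\Sigma$ and $p$. Put $\QQ=\Pi\OO_M$. If its norm is large, the prime $\q$ of $K$ below $\QQ$ splits completely in $M$, and so is tame.

Let $\theta\in H^1(\GG_M)$ be the Kummer character of $\Pi$ composed with $\iota$. For $x\in\Gal(M/K)$ put $\theta_x(z)=\theta(x^{-1}zx)$. This character ramifies exactly at $x\QQ$. For $x\neq1$ put $s(x)=\theta_x(\Fr_\QQ)$. Galois equivariance and the reciprocity law give
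\[
\theta_y(\Fr_{x\QQ})=s(x^{-1}y),\qquad s(x)=\omega(x)^{-1}\,\iota\leg{x\Pi}{\Pi},\qquad s(x^{-1})=\omega(x)s(x).
\]
Thus Lemma \ref{spin} allows us to prescribe $s$ freely on $\Omega$.

For $g\in\Gamma$, let $\q_g$ be the prime of $L$ below $\tilde g\QQ$. We take its decomposition group at a prime above $\tilde g\QQ$; it lies in $\GG_M$. We apply Section \ref{s2} to $G=G_{L,\{\q_g\}_g}^\Sigma$, whose Kummer group is $V$ because $\q$ splits in $M$.

Put $\psi_g=\mathrm{cor}_{M/L}\theta_{\tilde g}$. This character does not depend on the lift of $g$, and it restricts to $\sum_{h\in H}\theta_{h\tilde g}$ on $\GG_M$. It is locally trivial above $\Sigma$ and $p$, and ramifies exactly at $\q_g$. So the $\psi_g$ are linearly independent in $H^1(G)$. For $a\in\Gamma$ and $g\in D$ we have
\[
\psi_{ag}(\Fr_{\q_a})=\lambda(g):=\sum_{h\in H}s(h\tilde g),\qquad
\psi_a(\Fr_{\q_{ag}})=\lambda'(g):=\sum_{h\in H}\omega(h)s(h\tilde g).
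\]
Hence $\psi_{ag}\cup\psi_a$ is nonzero at $\q_a$ exactly when $\lambda(g)\neq0$, and nonzero at $\q_{ag}$ exactly when $\lambda'(g)\neq0$. It is zero at the other primes above $\q$.

\emph{The global coordinates.} We claim that if $\lambda'(g)=0$, then
\begin{equation}\label{glob}
\pi_\kappa(\psi_{ag}\cup\psi_a)=\iota_a\Big(\sum_{h\in H}s(h\tilde g)\,\kappa(\tilde ah\tilde a^{-1})\Big),
\end{equation}
for an isomorphism $\iota_a\colon\mu_p\to\F_p$ depending only on $a$. Note that $\kappa$ factors through $H$.

By Shapiro's lemma there is a cocycle $\Theta\colon\GG_L\to\F_p[H]$ which restricts to $\sum_h\theta_{h\tilde a\tilde g}\cdot h$ on $\GG_M$ and whose augmentation is $\psi_{ag}$. Extend $\kappa$ linearly to $\F_p[H]$, and put $\eta=\kappa\circ\Theta$. The cocycle identities for $\Theta$ and $\kappa$ give \eqref{heis} with $\chi=\psi_{ag}$. Moreover $\eta$ factors through the extension of $M$ generated by the $p$-th roots of the $x\Pi$, which is unramified over $L$ outside $\Sigma$, $p$ and $\q$. So Lemma \ref{formula} applies with $\psi=\psi_a$.

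The term at $\q_{ag}$ vanishes because $\psi_a$ does. At $\q_c$ with $c\neq a,ag$, both $\eta$ and $\psi_a$ are unramified. At $\q_a$, the class $\eta$ is unramified and $\psi_a$ is ramified. By local duality that term is $\iota_a(\eta(\Fr_{\tilde a\QQ}))$, with $\iota_a$ an isomorphism determined by $\psi_a$. Finally
\[
\eta(\Fr_{\tilde a\QQ})=\sum_{h\in H}s(\tilde a^{-1}h\tilde a\tilde g)\,\kappa(h),
\]
which proves \eqref{glob}.

\emph{The choice of $s$.} We define $s$ on the fibre $H\tilde g$ over each $g\in D$. Since $\omega$ is nontrivial on $H$, the pair $(\lambda(g),\lambda'(g))$ can be given any value.
\begin{itemize}
\item For $g=g_0$ make this pair $(1,0)$. For $g=g_1,\dots,g_{p-1}$ make it $(0,1)$.
\item For $g=f_i$ put $s(b_i\tilde g)=1$, $s(\tilde g)=-1$, and $s=0$ on the rest of the fibre.
\item For every other $g\in D$ put $s=0$ on the fibre.
\end{itemize}
Let $W$ be spanned by the $\psi_a$ with $a\in\Gamma'$, and $U$ by the remaining $\psi_g$. The third choice and \eqref{glob} show that $\Phi\circ\cup$ vanishes on $W\otimes W$.

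Now let $a$ run over $\Gamma'$. The class $\psi_{ag_0}\cup\psi_a$ is locally nonzero exactly at $\q_a$. For $i\geq1$, the class $\psi_{ag_i}\cup\psi_a$ is locally nonzero exactly at $\q_{ag_i}$. So $\loc\circ\cup$ is surjective on $U\otimes W$. The classes $\psi_{af_i}\cup\psi_a$ are locally trivial, since $\omega(b_i)=1$. By \eqref{glob}, their images under $\pi$ are nonzero multiples of the elements $\tilde ab_i\tilde a^{-1}$, and these span $B$.

By Proposition \ref{crit}, the marked curve $Y_{\{\q_g\}_g}^\Sigma$ over $L$ is a $K(\pi,1)$. By Lemma \ref{unmark}, so is $Y_{S\cup\{\q\}}^T$ over $L$. Since $L\subseteq K_{S\cup\{\q\}}^T$, the same holds over $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
If $Y_S^T$ is a $K(\pi,1)$ and $S$ contains a tame prime, then $\mathrm{cd}\,G_S^T=2$ by Proposition \ref{coh}. So Proposition \ref{large} settles the case of an infinite group $G_{S_0}^T$.

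In general, put $m_0=\dim V_\emptyset^{S_0\cup T}$ and choose a power $k\geq3p(m_0+2)$ of $p$. Let $T'\supseteq T$ be a finite set of primes generating the class group. Choose a prime $\mathfrak l\notin S_0\cup T'$, not above $p$, which splits completely in the field generated by $\mu_k$ and the $k$-th roots of the $T'$-units. The ray class group of the ring of $T'$-integers modulo $\mathfrak l$ then has a cyclic quotient of order $k$. Hence $|G_{S_0\cup\{\mathfrak l\}}^T|\geq k$. Adding $\mathfrak l$ raises the dimension of $V_\emptyset^{S_0\cup T}$ by at most one. So Proposition \ref{large} applies to $S_0\cup\{\mathfrak l\}$ and provides the second prime.

Finally, suppose that $G_{S_0}^T=1$ and that $\q$ is tame. Then $G_{S_0\cup\{\q\}}^T$ is normally generated by a procyclic inertia group. It is therefore procyclic, and its cohomological dimension is not $2$.
\end{proof}

\end{document}
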